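\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\epsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\IIID}{\mathrm{III}_D}
\newcommand{\IIII}{\mathrm{III}_I}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}
\numberwithin{equation}{section}

\title{A short proof of Erpenbeck's high frequency\\ instability theorem for ZND detonations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1966 Erpenbeck gave a criterion for a steady ZND detonation to be unstable to
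perturbations of large transverse wavenumber $\eps$. It was proved by Lafitte, Williams
and Zumbrun, who continued the decaying solution of a $5\times5$ linear system around its
turning points in the complex plane. We give a short proof of their theorem for all three
types of profile, with the same $O(1/\eps)$ asymptotics and the same uniformity in the
frequency. The proof follows one solution along the real axis and uses variation of
constants twice, once beyond the turning points and once across a turning point.
Analyticity of the coefficients is not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

In the Zeldovich--von Neumann--D\"oring (ZND) model \eqref{ZND}, a steady planar strong
detonation consists of a gas dynamical shock at $x=0$, the von Neumann shock, followed by a
subsonic reaction zone $x>0$. We write the profile in this zone as
$w(x)=(v,u,0,S,\lambda)^t$. Its entries are the specific volume, the normal and transverse
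velocities, the entropy, and the mass fraction of reactant. Erpenbeck \cite{Er1} identified
the modes that have transverse wavenumber $\eps$ and grow like $e^{\tau t}$, $\Re\tau>0$,
with the zeros of a stability function. By \cite{CJLW} this function can be written as
\begin{equation}\label{V}
V(\tau,\eps)=-\theta(0)\cdot(\tau h_t+i\eps h_y+h_0).
\end{equation}
Here the product is bilinear, $h_t,h_y,h_0$ are real vectors independent of $(\tau,\eps)$,
and $\theta$ is the decaying solution of the transposed linearized equations. With
$\tau=\zeta\eps+\nu$, where $\Re\zeta\ge0$ and $\Re\nu\ge0$, these equations are
\begin{equation}\label{ode}
\theta'=(\eps\Phi_0+\Phi_1)\theta,\qquad
\Phi_0=\{A_x^{-1}(\zeta+iA_y)\}^t,\qquad \Phi_1=\{A_x^{-1}(\nu+B)\}^t .
\end{equation}
The coefficients are listed in the Appendix. For $\Re\tau>0$ the solutions that decay as
$x\to\infty$ form a line \cite{Er1}, and for $\Re\tau=0$ we take the limit of these lines.
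The \emph{decaying solution} is any nonzero element of the line. Its normalization has no
effect on the zeros of $V$.

Let $p$ be the pressure, $c=(-v^2p_v)^{1/2}$ the sound speed, and $m=u/v$ the constant mass
flux. Set
\[
\kappa=u/c,\qquad \eta=1-\kappa^2,\qquad s(x,\zeta)=\sqrt{\zeta^2+c^2\eta}.
\]
The root has $\Re s>0$ for $\Re\zeta>0$ and is extended continuously to $\Re\zeta=0$. The
eigenvalues and eigenvectors of $\Phi_0$ are
\begin{equation}\label{eig}
\begin{aligned}
&\mu_{1,2}=\mu_0\mp\frac{s}{\eta c}, &&\quad t_{1,2}=P\mp sQ,\\
&\mu_3=\mu_4=\mu_5=\zeta/u, &&\quad t_3=cQ+(0,1,-i\zeta/u,0,0)^t,\quad t_4=e_4,\quad t_5=e_5,
\end{aligned}
\end{equation}
where
\[
\mu_0=-\frac{\kappa^2\zeta}{\eta u},\qquad P=(0,\zeta/u,-i,0,0)^t,\qquad
Q=\frac1{mc}(p_v,0,0,p_S,p_\lambda)^t .
\]
We shall use the identities
\begin{equation}\label{ids}
\det(P,Q,t_3,t_4,t_5)=\frac{ip_v}{mcu^2}(\zeta^2-u^2),\qquad
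\zeta^2-\kappa^2s^2=\eta(\zeta^2-u^2).
\end{equation}
Where the $t_j$ form a basis, $E_{jj}$ denotes the coefficient of $t_j$ in
$\Phi_1t_j-t_j'$, for $j=1,2$. A zero of $s(\cdot,\zeta)$ is called a \emph{turning point};
there $\mu_1=\mu_2$ and $t_1=t_2$. The frequency $\zeta$ is of \emph{Class III} if it has a
turning point in $[0,\infty]$. Such $\zeta$ are purely imaginary, and Class III$_+$ consists
of those of the form $\zeta=i\zeta_i$ with $\zeta_i>0$.

The problem is to find the direction of $\theta(0)$ as $\eps\to\infty$. Erpenbeck \cite{Er3}
did so by a partly formal argument and deduced his instability criterion. The proof is due
to Lafitte, Williams and Zumbrun \cite{LWZ1}. They construct $\theta$ near $x=\infty$ by
repeated conjugation and the gap lemma of \cite{Z}. At each turning point they build bases
of exact solutions on several complex domains, and they estimate the exponentially large or
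small coefficients that relate these bases. The two kinds of turning point require separate
arguments. The same authors suggest an approach by Airy functions at the end of the
introduction to \cite{LWZ1}, and they use Airy functions in \cite{LWZ2} to prove a uniform
stability theorem for profiles of type D. That work rests on exact block-diagonalization in
the complex domain, which can fail for $C^\infty$ coefficients \cite{LWZ3}.

Our starting point is that $\Re\mu_1\le\Re\mu_j$ for all $j$ at every real $x$. Thus, as $x$
decreases, no mode grows faster than the one we are following. It is therefore enough to
have one approximate solution and an \emph{upper} bound for the solution operator of a model
system. Near a turning point $x_*$ the bound loses a factor $|x-x_*|^{-1/2}$. This factor is
integrable, so an $O(1/\eps)$ coupling among all five modes can be left in the equation. We
need no complex paths, no exact block-diagonalization, and no asymptotics for any solution
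of \eqref{ode} other than $\theta$.

\subsection{Assumptions}

The hypotheses are those of \cite{LWZ1}, with smoothness in place of analyticity.

\begin{ass}\label{thermo}
The pressure $p$, temperature $T$, free energy increment $\Delta F$ and reaction rate $r$ are
$C^\infty$ functions of $(v,S,\lambda)$.
\end{ass}

\begin{ass}\label{profile}
The profile is smooth on $[0,\infty)$, where $u$ and $\kappa$ stay in compact subsets of
$(0,\infty)$ and $(0,1)$ respectively. For some $\gamma_0>0$ we have
$w(x)=w(\infty)+O(e^{-\gamma_0x})$.
\end{ass}

\begin{ass}\label{rate}
We have $r_\lambda<0$, and $r=r_v=r_S=0$ when $\lambda=0$.
\end{ass}

The steady equations express $w'$ as a smooth function of $w$, and this function must vanish
at $w(\infty)$. Hence $\lambda(\infty)=0$, and every derivative of $w$ is
$O(e^{-\gamma_0x})$. Set
\begin{equation}\label{L}
L_j(\zeta)=-t_j(0,\zeta)\cdot(\zeta h_t+ih_y),\qquad j=1,2.
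\end{equation}
Then $L_1$ is the stability function of the von Neumann shock without reaction \cite{Er4}.
The last assumption is used only in Section \ref{instab}.

\begin{ass}\label{vN}
$L_1(\zeta)\ne0$ for $\Re\zeta\ge0$.
\end{ass}

Let $d=(c^2\eta)'$. The profile is of \emph{type I} if $d>0$, of \emph{type D} if $d<0$, and of
\emph{type M} if $d>0$ on $(0,x_M)$ and $d<0$ on $(x_M,\infty)$ for some
$x_M$.\footnote{In \cite{LWZ1} the types are described in terms of monotonicity, and $d\ne0$
at the turning points is used throughout the matching. Types I and D are defined by the sign
of $d$ in \cite{LWZ2}.}
Whenever $\zeta$ is of Class III we assume that the profile has one of these types. As in
\cite{LWZ1}, we then take $\zeta$ in Class III$_+$ and omit the two or three values that have
a turning point at $0$, $\infty$ or $x_M$. For the remaining values let $x_*$ be the leftmost
turning point, and write
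\[
\zeta\in\IIID\ \text{ if } d(x_*)<0,\qquad\qquad \zeta\in\IIII\ \text{ if } d(x_*)>0 .
\]
Both sets are open in the imaginary axis. A second turning point can occur only for type M.
In that case $\zeta\in\IIII$, and $d<0$ at the second point.

\begin{nota}
We fix $R>0$ and let $\nu$ range over $\{\Re\nu\ge0,\ |\nu|\le R\}$. All estimates are for
$\eps$ large and are uniform in $\nu$. We write $\theta\parallel\tilde\theta$ if $\theta$ is a
nonzero scalar multiple of $\tilde\theta$. For a matrix, $\Re M=\frac12(M+M^*)$.
\end{nota}

\subsection{Main results}

The Instability Theorem is stated in full as Theorem \ref{instability}. It follows in a few
lines, by Erpenbeck's use of Rouch\'e's theorem, from the next result.

\begin{theo}[\cite{Er3,LWZ1}]\label{main}
Suppose that Assumptions \ref{thermo}--\ref{rate} hold.

a) If $\zeta$ is not of Class III, or if $\zeta\in\IIID$, then
$\theta(0)\parallel t_1(0,\zeta)+O(1/\eps)$.

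b) If $\zeta\in\IIII$, then
$\theta(0)\parallel t_1(0,\zeta)+\alpha\,t_2(0,\zeta)+O(1/\eps)$, where
\begin{equation}\label{alpha}
\alpha=i\exp\int_0^{x_*}\big(\eps(\mu_1-\mu_2)+E_{11}-E_{22}\big)\,dx .
\end{equation}
The estimates are uniform on compact subsets of each of these three sets of frequencies.
\end{theo}

We prove this in Sections \ref{far}--\ref{match}. The only asymptotic formulas we quote are
those for $\Ai$ and $\Bi$ on the real line. The tools are classical. The integral formula in
Section \ref{far} is of the kind used in Levinson's theorem \cite{CL} and in \cite{Z}. In
Section \ref{near} the variable $\xi$ is Langer's \cite{L}, and the vectors $P,Q$ are taken
from \cite{LWZ2}. The conjugation there is the first step of Wasow's formal reduction to
Airy's equation \cite{W1,W2}, combined with one step of approximate block-diagonalization.
In Section \ref{match} we measure the error against an envelope of the Airy functions, as
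Olver does for scalar equations \cite[Chapter 11]{O}. A different real-variable treatment of
the scalar turning point, by blow-up, is given in \cite{KS}.

\subsection{Discussion and open problems}

There is no conflict between the use of $C^\infty$ coefficients here and the counterexamples
of \cite{LWZ3}. Exact decoupling requires one to isolate a solution from others that are
exponentially larger, and we never do this. The method stops after a turning point with
$d>0$, since $\theta$ is then a mixture of two modes and Proposition \ref{cross} cannot be
applied again. For types I, D and M such a point is always the last one to be crossed. Like
\cite{LWZ1}, we do not treat the omitted frequencies, or uniformity as $\zeta$ approaches
Class III from $\Re\zeta>0$. For analytic profiles of type D both are settled in \cite{LWZ2}.
We do not know whether that theorem holds for smooth profiles.

\section{The decaying solution beyond the turning points}\label{far}

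The matrix $\Phi_1$ does not tend to zero as $x\to\infty$. We deal with this by absorbing
$\nu$ into $\zeta$ and putting an exponential weight on the fifth component.

\begin{prop}\label{tail}
Let $b\ge0$ and $\Re\zeta_0\ge0$, and suppose that $s(x,\zeta_0)\ne0$ for $b\le x\le\infty$.
For $\zeta$ near $\zeta_0$ and $\eps$ large, the decaying solution can be chosen continuous in
$\tau$ and holomorphic where $\Re\tau>0$. Uniformly for such $\zeta$ and for $x\ge b$,
\[
\theta(x)\parallel t_1(x,\zeta)+O(1/\eps).
\]
\end{prop}

\begin{proof}
\textbf{1.} For $\zeta$ near $\zeta_0$, $s$ is bounded away from zero on $[b,\infty]$.
Replacing $\zeta$ by $\zeta+\nu/\eps$ therefore changes $t_1$ by $O(1/\eps)$, and we may assume
that $\nu=0$. The differences
\begin{equation}\label{gaps}
\mu_2-\mu_1=\frac{2s}{\eta c},\qquad \mu_3-\mu_1=\frac{\zeta+\kappa s}{\eta u}
\end{equation}
have nonnegative real parts, which are positive if $\Re\zeta>0$. Neither vanishes on
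$[b,\infty]$, because by \eqref{ids} the equation $\zeta+\kappa s=0$ would force $\zeta=u>0$.

\textbf{2.} If $\Re\zeta_0=0$, let $Y_0=(t_1,\dots,t_5)$. Its determinant is a nonvanishing
multiple of $s(\zeta^2-u^2)$, and $D:=Y_0^{-1}\Phi_0Y_0$ is diagonal. If $\Re\zeta_0>0$, replace
the second column by $\varrho\,(t_2-t_3)/(\zeta-u)$, where $\varrho>0$ is a constant. Since
$s-c=(\zeta^2-u^2)/(s+c)$, both $t_2-t_3$ and $\mu_2-\mu_3$ are divisible by $\zeta-u$. So $Y_0$
is again smooth and invertible, and $D$ has a single off-diagonal entry $D_{32}=O(\varrho)$. We
fix $\varrho$ so that this entry is small compared with the real parts of \eqref{gaps}. In both
cases $Y_0$ and $Y_0^{-1}$ are bounded on $[b,\infty)$, and
\begin{equation}\label{D}
D-\mu_1=\diag(0,D_*),\qquad \Re D_*\ge0,\qquad |D_*^{-1}|\le C .
\end{equation}

\textbf{3.} By Assumption \ref{rate} and \eqref{coef}, only the fifth column of $B(\infty)$ is
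nonzero. Hence $\Phi_1(\infty)$ has range $\CC e_5$, and $\Phi_1(\infty)e_5=\ell e_5$ with
$\ell=-(r_\lambda/u)(\infty)>0$. Since $Y_0e_5=e_5$, the matrix $Y_0^{-1}(\Phi_1Y_0-Y_0')$
converges at the rate $e^{-\gamma_0x}$ to a limit whose first four rows vanish and whose last
diagonal entry is $\ell$. Its derivative is $O(e^{-\gamma_0x})$. Put
\[
\gamma=\min(\ell,\gamma_0/2),\qquad Y=Y_0\diag(1,1,1,1,e^{\gamma x}),\qquad
E=Y^{-1}(\Phi_1Y-Y').
\]
The weight leaves $D$ unchanged. Off the diagonal, it multiplies the fifth row by
$e^{-\gamma x}$ and the fifth column by $e^{\gamma x}$. Thus
\begin{equation}\label{E}
E=(\ell-\gamma)e_5e_5^t+O(e^{-\gamma x}),\qquad E'=O(e^{-\gamma x}).
\end{equation}
The substitution $\theta=\exp\big(\int_b^x(\eps\mu_1+E_{11})\big)\,YW$ turns \eqref{ode} into
\[
W'=MW,\qquad M=\eps(D-\mu_1)+E-E_{11}.
\]
By \eqref{D} and \eqref{E} we have $\Re M\ge-Ce^{-\gamma x}$, so
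$(|W|^2)'\ge-2Ce^{-\gamma x}|W|^2$. The solution operator $\cF(x,y)$ from $y$ to $x$ is
therefore bounded for $b\le x\le y$, uniformly in $\eps$.

\textbf{4.} The vector $(E-E_{11})e_1$ has first component zero. By \eqref{D} there is a unique
$W_1$ with first component zero such that $(D-\mu_1)W_1=-(E-E_{11})e_1$. By \eqref{E}, both
$W_1$ and $f:=W_1'-(E-E_{11})W_1$ are $O(e^{-\gamma x})$. Since
$(\partial_x-M)(e_1+W_1/\eps)=f/\eps$, the function
\[
W(x)=e_1+\frac1\eps W_1(x)+\frac1\eps\int_x^\infty\cF(x,y)f(y)\,dy
=e_1+O(e^{-\gamma x}/\eps)
\]
is an exact solution, and $YW=t_1+O(1/\eps)$. For $\Re\zeta>0$ the corresponding $\theta$ decays,
because $\Re\mu_1(\infty)<0$ and $E_{11}$ is integrable. The integral converges uniformly in
$\zeta$, so $\theta$ is holomorphic in $\Re\zeta>0$ and continuous up to $\Re\zeta=0$.
\end{proof}

\begin{rem}
By the bound on $\cF$, $W$ is the only solution that tends to $e_1$. This identifies $\theta$,
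also when $\Re\tau=0$, with the solution used in \cite{LWZ1}, which is asymptotic to the
$\mu_1$-mode of the limiting system.
\end{rem}

\section{Approximate solutions near a turning point}\label{near}

In this section $\zeta=i\zeta_i$ with $\zeta_i>0$. We work on an interval $[a,b]$ that contains
exactly one turning point $x_*$, with $a<x_*<b$ and $d(x_*)\ne0$. The interval need not be
short. Let $\delta=\pm1$ be the sign of $d(x_*)$. Negative numbers are given the argument $\pi$,
in agreement with $s=i|s|$ where $s^2<0$. We let $\zeta_i$ vary in a small compact interval, and
\emph{smooth} means independent of $\eps$ and jointly smooth in $(x,\zeta_i,\nu)$. All bounds
are then uniform in these variables.

\subsection{Reduction to Airy's system}

\begin{lem}\label{smooth}
If $f$ is smooth and $j=\pm1$, then $\int_{x_*}^xfs^j=s^{j+2}\tilde f$ with $\tilde f$ smooth. If
$f>0$, then $\delta\tilde f>0$.
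\end{lem}

\begin{proof}
Write $s^2=(x-x_*)q$, where $q$ is smooth and $\delta q>0$. With $x_t=x_*+t(x-x_*)$,
\[
\tilde f(x)=\frac1{q(x)}\int_0^1f(x_t)\Big(\frac{t\,q(x_t)}{q(x)}\Big)^{j/2}dt.\qedhere
\]
\end{proof}

Let $\psi=\int_{x_*}^xs/(\eta c)=\frac12\int_{x_*}^x(\mu_2-\mu_1)$. By the lemma,
$\delta\psi=\frac23(\rho s)^3$ for a smooth $\rho>0$. The smooth real function $\xi=\rho^2s^2$
then satisfies
\begin{equation}\label{xi}
\xi^{1/2}=\rho s,\qquad \tfrac23\xi^{3/2}=\delta\psi,\qquad \delta\xi'>0,\qquad
|\xi'|\,\xi^{1/2}=\frac{s}{\eta c}.
\end{equation}
We also set
\[
N=\begin{pmatrix}0&1\\ \xi&0\end{pmatrix},\qquad \mu=\mu_3-\mu_0=\frac{\zeta}{\eta u},\qquad
U_{1,2}=\xi^{-1/4}e^{\mp\eps\psi}\,(1,\mp\xi^{1/2},0,0,0)^t .
\]

\begin{prop}\label{normal}
There are smooth matrices $Y$ and $K$, with $Y$ invertible, such that the substitution
$\theta=\exp\big(\eps\int_{x_*}^x\mu_0\big)\,Y(I+K/\eps)W$ turns \eqref{ode} into
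\begin{equation}\label{model}
W'=\Big(M+\frac1\eps\Theta\Big)W,\qquad
M=\begin{pmatrix}\eps|\xi'|N&0\\0&\eps\mu I_3+O(1)\end{pmatrix},\qquad \Theta=O(1).
\end{equation}
Moreover, for a smooth scalar $g_0$ and for $x\ne x_*$,
\begin{equation}\label{YU}
YU_{1,2}=\xi^{-1/4}\exp\Big(g_0\pm\frac12\int_{x_*}^x
\big(\eps(\mu_1-\mu_2)+E_{11}-E_{22}\big)\Big)\,t_{1,2}.
\end{equation}
\end{prop}

\begin{proof}
\textbf{1.} The matrix $Z=(P,Q/\rho,t_3,t_4,t_5)$ is smooth, and it is invertible by
\eqref{ids}. It maps $(1,\mp\xi^{1/2},0,0,0)^t$ to $t_{1,2}$. The vectors $(1,\mp\xi^{1/2})^t$
are eigenvectors of $N$ with eigenvalues $\mp\xi^{1/2}$, so \eqref{eig} and \eqref{xi} give
\[
Z^{-1}\Phi_0Z=\mu_0+\Lambda,\qquad \Lambda=\diag(|\xi'|N,\ \mu I_3).
\]

\textbf{2.} Let $G$ be the upper left $2\times2$ block of $Z^{-1}(\Phi_1Z-Z')$, and define
\[
g_0=\frac12\int_{x_*}^x\tr G,\qquad
g=\frac1{2\xi^{1/2}}\int_{x_*}^x\frac{\tr(NG)}{\xi^{1/2}},\qquad X=g_0I+gN .
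\]
By Lemma \ref{smooth}, $g$ is smooth. These choices give $\tr X'=\tr G$ and
$\tr(NX')=2\xi g'+\xi'g=\tr(NG)$. Put $Y=Z\diag(e^X,I_3)$. Since $X$ commutes with $N$, we
still have $Y^{-1}\Phi_0Y=\mu_0+\Lambda$. Split $H=Y^{-1}(\Phi_1Y-Y')$ into blocks $H^{jk}$
according to $\CC^5=\CC^2\oplus\CC^3$. Then
\[
H^{11}=e^{-X}Ge^X-\int_0^1e^{-tX}X'e^{tX}\,dt,
\]
and hence $\tr H^{11}=\tr(G-X')=0$ and $\tr(NH^{11})=\tr(NG-NX')=0$. These two conditions say
that $H^{11}$ is a commutator with $N$:
\[
H^{11}=\begin{pmatrix}k_1&k_2\\-\xi k_2&-k_1\end{pmatrix}=[N,K_0],\qquad
K_0=\begin{pmatrix}0&0\\k_1&k_2\end{pmatrix}.
\]

\textbf{3.} By \eqref{ids}, the matrix $J=|\xi'|N-\mu I$ has determinant
$(\zeta^2-u^2)/(\eta u^2)\ne0$. Set
\[
K=\begin{pmatrix}-K_0/|\xi'|&-J^{-1}H^{12}\\ H^{21}J^{-1}&0\end{pmatrix},
\qquad\text{so that}\qquad H+[\Lambda,K]=\diag(0,H^{22}).
\]
The coefficient matrix in the equation for $W$ is
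\[
(I+K/\eps)^{-1}\big((\eps\Lambda+H)(I+K/\eps)-K'/\eps\big)
=\eps\Lambda+H+[\Lambda,K]+O(1/\eps).
\]
This proves \eqref{model}.

\textbf{4.} Let $\Sigma$ be the matrix with columns $(1,\mp\xi^{1/2})^t$. Then $E_{11}$ and
$E_{22}$ are the diagonal entries of $\Sigma^{-1}G\Sigma-\Sigma^{-1}\Sigma'$. The two diagonal
entries of $\Sigma^{-1}\Sigma'$ are equal, and $\Sigma^{-1}N\Sigma=\xi^{1/2}\diag(-1,1)$. Hence
$\tr(NG)=\xi^{1/2}(E_{22}-E_{11})$, and so $\xi^{1/2}g=\frac12\int_{x_*}^x(E_{22}-E_{11})$. Since
$e^X$ multiplies the columns of $\Sigma$ by $\exp(g_0\mp\xi^{1/2}g)$, we obtain \eqref{YU}.
\end{proof}

\subsection{Solutions of the model system}

The Airy functions solve $f''=zf$ and have Wronskian $\Ai\Bi'-\Ai'\Bi=1/\pi$. As $z\to+\infty$,
with $\chi=\frac23z^{3/2}$,
\begin{equation}\label{airy}
\begin{gathered}
2\sqrt\pi\Ai(z)\sim z^{-1/4}e^{-\chi},\qquad \sqrt\pi\Bi(z)\sim z^{-1/4}e^{\chi},\\
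\sqrt\pi\,\big(\Bi(-z)\pm i\Ai(-z)\big)\sim z^{-1/4}e^{\pm i(\chi+\pi/4)},
\end{gathered}
\end{equation}
with relative errors $O(1/\chi)$. The first derivatives are given, to the same accuracy, by
differentiating the exponentials \cite[\S9.2(iv), \S9.7(ii)]{DLMF}.

Put $f_+=2\sqrt\pi\Ai$ and $f_-=\sqrt\pi(\Bi-i\Ai)$. Two solutions of the model system $W'=MW$
are
\[
W_\pm=\big(\eps^{1/6}f_\pm(\eps^{2/3}\xi),\ \delta\eps^{-1/6}f_\pm'(\eps^{2/3}\xi),\ 0,0,0\big)^t .
\]
Our approximate solution is $W_\delta$, and we measure errors against the weight
\[
\Omega(x)=|\xi(x)|^{-1/4}e^{-\eps\Re\psi(x)} .
\]

\begin{lem}\label{modelbounds}
a) At $x=b$ we have $W_\delta=U_1+O(\Omega/\eps)$. At $x=a$ the same holds if $\delta=-1$, while
$W_\delta=U_1+iU_2+O(\Omega/\eps)$ if $\delta=1$.

b) We have $|W_\delta|\le C\Omega$, and the solution operator of $W'=MW$ from $y$ to $x$ satisfies
\begin{equation}\label{prop}
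|\cF(x,y)|\le C\,\frac{\Omega(x)}{\Omega(y)}\,|\xi(y)|^{-1/2}
\qquad\text{for } x\le y\text{ in }[a,b]\setminus\{x_*\}.
\end{equation}
\end{lem}

\begin{proof}
\textbf{1.} Let $F_\pm(z)=z^{-1/4}\exp(\mp\frac23z^{3/2})$ for real $z\ne0$. With our convention on
arguments, \eqref{airy} says that
\[
f_-\sim F_-\ \ (z\to\pm\infty),\qquad f_+\sim F_+\ \ (z\to+\infty),\qquad
f_+\sim F_++iF_-\ \ (z\to-\infty),
\]
each term having relative error $O(|z|^{-3/2})$. Take $z=\eps^{2/3}\xi$, so that
$\frac23z^{3/2}=\delta\eps\psi$. Since $\delta\xi(a)<0<\delta\xi(b)$, these formulas and those for
the derivatives give (a).

\textbf{2.} The same formulas show that, for all real $z\ne0$,
\[
|f_\pm(z)|\le C|z|^{-1/4}e^{\mp\frac23\Re z^{3/2}},\qquad
|f_\pm'(z)|\le C(1+|z|)^{1/4}e^{\mp\frac23\Re z^{3/2}} .
\]
Hence $|W_\pm|\le C|\xi|^{-1/4}e^{\mp\delta\eps\Re\psi}$. The first two components of $W_+$ and
$W_-$ form a matrix of determinant $2\delta$. By Cramer's rule, the upper block of $\cF(x,y)$ is
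bounded by
\[
C\big(|W_+(x)||W_-(y)|+|W_-(x)||W_+(y)|\big)
\le C|\xi(x)\xi(y)|^{-1/4}e^{\eps|\Re\psi(y)-\Re\psi(x)|}.
\]
The lower block is $O(1)$ because $\mu$ is purely imaginary, so it obeys the same bound.
Finally, $\Re\psi$ is nondecreasing because $\Re s\ge0$. This gives \eqref{prop}.
\end{proof}

\section{Matching for Class III frequencies}\label{match}

One estimate now handles both kinds of turning point.

\begin{prop}\label{cross}
In the setting of Section \ref{near}, let $\theta$ be a solution of \eqref{ode} such that
$\theta(b)\parallel t_1(b)+O(1/\eps)$. Then
\[
\theta(a)\parallel
\begin{cases}
t_1(a)+O(1/\eps)&\text{if } d(x_*)<0,\\
t_1(a)+\alpha\,t_2(a)+O(1/\eps)&\text{if } d(x_*)>0,
\end{cases}
\]
where $\alpha$ is given by \eqref{alpha} with lower limit $a$.
\end{prop}

\begin{proof}
\textbf{1.} Pass to the unknown $W$ of Proposition \ref{normal}. By \eqref{YU} and Lemma
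\ref{modelbounds}(a), we can normalize $\theta$ so that
$W(b)=W_\delta(b)+O(\Omega(b)/\eps)$. Variation of constants gives
\[
(W-W_\delta)(x)=\cF(x,b)(W-W_\delta)(b)-\frac1\eps\int_x^b\cF(x,y)\Theta(y)W(y)\,dy .
\]
Let $\Delta=\sup_{[a,b]}|W-W_\delta|/\Omega$, which is finite because $1/\Omega$ is continuous. By
Lemma \ref{modelbounds}(b),
\[
\Delta\le\frac C\eps+\frac C\eps(1+\Delta)\int_a^b|\xi(y)|^{-1/2}\,dy .
\]
The integral is bounded because the zero of $\xi$ is simple. Hence $\Delta=O(1/\eps)$.

\textbf{2.} By Lemma \ref{modelbounds}(a), $\theta(a)$ is now a multiple of $YU_1+O(\Omega/\eps)$ if
$\delta=-1$, and of $YU_1+iYU_2+O(\Omega/\eps)$ if $\delta=1$, all evaluated at $a$. Divide by the
coefficient of $t_1$ in \eqref{YU}, whose modulus is comparable to $\Omega(a)$. The result
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By compactness it suffices to work near a fixed $\zeta_0$. If $\zeta_0$ is not of Class III, apply
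Proposition \ref{tail} with $b=0$. Otherwise choose $b$ to the right of all its turning points,
so that $\theta(b)\parallel t_1(b)+O(1/\eps)$ by Proposition \ref{tail}. If there is one turning
point, apply Proposition \ref{cross} on $[0,b]$. If there are two, choose $b'$ between them. The
one in $[b',b]$ has $d<0$, so Proposition \ref{cross} gives
$\theta(b')\parallel t_1(b')+O(1/\eps)$. Now apply it again on $[0,b']$.
\end{proof}

\section{The Instability Theorem}\label{instab}

Let $\zeta=i\zeta_i\in\IIII$, so that $s=i|s|$ on $[0,x_*)$. Then $t_1(0)$, $t_2(0)$ and
$\zeta h_t+ih_y$ are purely imaginary, and so $L_1$ and $L_2$ are real. An algebraic computation
of Erpenbeck, carried out in Section \ref{transport}, gives
\begin{equation}\label{Ediff}
\begin{gathered}
E_{11}-E_{22}=\frac{\kappa\zeta}{\eta s}\Big(\cK-\frac{2\nu}u\Big),\\
\cK=\frac{\eta'}{1-\eta}-\frac{vp_S\sigma r}{Tu}
+\frac{2u\sigma r}{(1-\eta)(u^2+\zeta_i^2)}-\frac{v\sigma r_v}u,
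\end{gathered}
\end{equation}
with $\sigma$ as in \eqref{sigma}. Thus \eqref{alpha} becomes
\begin{equation}\label{alphabeta}
\alpha=\exp\Big(\frac{\pi i}2-i\eps\beta_1+\beta_2-\nu\beta_3\Big),
\end{equation}
where
\[
\beta_1=\int_0^{x_*}\frac{2\kappa|s|}{\eta u}\,dx,\qquad
\beta_2=\zeta_i\int_0^{x_*}\frac{\kappa\cK}{\eta|s|}\,dx,\qquad
\beta_3=\zeta_i\int_0^{x_*}\frac{2\kappa}{\eta u|s|}\,dx .
\]
These numbers are real, and $\beta_1,\beta_3>0$. By Lemma \ref{smooth} they are continuous in
$\zeta$.

\begin{theo}[\cite{Er3,LWZ1}]\label{instability}
Suppose that Assumptions \ref{thermo}--\ref{vN} hold, and fix $R>0$. In each of the following
three cases there is an $\eps_0$ such that $V(\zeta\eps+\nu,\eps)\ne0$ whenever $\eps\ge\eps_0$,
$\Re\nu\ge0$ and $|\nu|\le R$:

a) $\Re\zeta\ge0$ and $\zeta$ is not of Class III (the profile need not be of type I, D or M);

b) $\zeta\in\IIID$;

c) $\zeta\in\IIII$ and $|L_2|e^{\beta_2}<|L_1|$.

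\smallskip\noindent
In the next case $V$ has zeros in $\Re\tau>0$.

d) Suppose that $\zeta\in\IIII$ and $|L_2|e^{\beta_2}>|L_1|$. There are $\eps_0$ and $C$ with the
following property. Let $|\nu_0|\le R$ and $\eps\ge\eps_0$ satisfy, for some integer $n$,
\begin{equation}\label{res}
|L_1|=|L_2|e^{\beta_2-\beta_3\Re\nu_0},\qquad
\eps\beta_1+\beta_3\Im\nu_0=
\begin{cases}(2n-\frac12)\pi&\text{if } L_1L_2>0,\\ (2n+\frac12)\pi&\text{if } L_1L_2<0.\end{cases}
\end{equation}
Then the disk $|\nu-\nu_0|<C/\eps$ lies in $\Re\nu>0$ and contains exactly one zero of
$\nu\mapsto V(\zeta\eps+\nu,\eps)$.

\smallskip\noindent
In each of the four cases the constants can be chosen uniformly on compact sets of the
frequencies $\zeta$ described.
\end{theo}

For type D, part (b) is part (b) of the theorem in \cite[Section 5]{LWZ1}. For type I, parts (c)
and (d) are its parts (c) and (d). For type M, parts (b)--(d) together are its part (e). The
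statement there uses the positivity of $L_1$ on $\IIII$, quoted from \cite{Er4}, to write $L_1$
for $|L_1|$ and the sign of $L_2$ for that of $L_1L_2$.

\begin{proof}
\textbf{1.} Set $\alpha=0$ in cases (a) and (b). By \eqref{V}, \eqref{L} and Theorem \ref{main}, we
can normalize $\theta$ so that
\begin{equation}\label{Vasym}
\eps^{-1}V(\zeta\eps+\nu,\eps)=L_1+\alpha L_2+O(1/\eps),
\end{equation}
uniformly for $\zeta$ in compact sets, $\Re\nu\ge0$ and $|\nu|\le R+1$. Parts (a) and (b) follow
from $L_1\ne0$. Part (c) follows from $|\alpha|\le e^{\beta_2}$.

\textbf{2.} In case (d) the vectors $t_j(0,\zeta)$ form a basis that does not depend on $\nu$.
Normalize $\theta(0)$ to have first coordinate $1$ in this basis. Then \eqref{Vasym} still holds,
and by Proposition \ref{tail} its left side is holomorphic in $\nu$ for $\Re\nu>0$. By
\eqref{alphabeta}, the conditions \eqref{res} say that $\alpha L_2=-L_1$ at $\nu=\nu_0$. Therefore
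\[
L_1+\alpha L_2=L_1\big(1-e^{-\beta_3(\nu-\nu_0)}\big).
\]
The number $\Re\nu_0=\beta_3^{-1}\log(|L_2|e^{\beta_2}/|L_1|)$ is positive and continuous in
$\zeta$. For fixed $C$ and large $\eps$, the circle $|\nu-\nu_0|=C/\eps$ thus lies in
$\{\Re\nu>0,\ |\nu|<R+1\}$. It encloses exactly one zero of $L_1+\alpha L_2$, and on it
$|L_1+\alpha L_2|\ge|L_1|\beta_3C/(2\eps)$. Choose $C$ so that this exceeds the error in
\eqref{Vasym}. Rouch\'e's theorem then gives (d).
\end{proof}

\begin{rem}
In case (d), the equations \eqref{res} have a solution with $|\Im\nu_0|\le\pi/\beta_3$ for every
$\eps$. So one such $\zeta$ makes all sufficiently large wavenumbers unstable. Physical examples
are discussed in \cite{Er3}.
\end{rem}

\appendix
\section{Appendix}

We record the formulas that define the problem. For completeness we also derive \eqref{V} and
\eqref{Ediff}, whose counterparts in \cite{LWZ1} are quoted from earlier work.

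\subsection{The ZND equations and their linearization}

With $D_t=\partial_t+\mathbf u\cdot\nabla$, the equations are
\begin{equation}\label{ZND}
D_tv=v\,\nabla\cdot\mathbf u,\qquad D_t\mathbf u=-v\nabla p,\qquad
D_tS=\Phi:=-r\Delta F/T,\qquad D_t\lambda=r .
\end{equation}
The internal energy satisfies $de=T\,dS-p\,dv+\Delta F\,d\lambda$, and
\begin{equation}\label{sigma}
\sigma=\frac v{c^2}\Big(\frac{\partial p}{\partial\lambda}\Big)_{e,v}
=\frac v{c^2}\Big(p_\lambda-p_S\frac{\Delta F}T\Big).
\end{equation}
Keeping only the transverse velocity along the wave vector, one obtains the linearized operator
$A_x\partial_x+\tau+i\eps A_y+B$, where
\begin{equation}\label{coef}
\begin{gathered}
A_x=\begin{pmatrix}u&-v&0&0&0\\vp_v&u&0&vp_S&vp_\lambda\\0&0&u&0&0\\0&0&0&u&0\\0&0&0&0&u\end{pmatrix},
\qquad
A_y=\begin{pmatrix}0&0&-v&0&0\\0&0&0&0&0\\vp_v&0&0&vp_S&vp_\lambda\\0&0&0&0&0\\0&0&0&0&0\end{pmatrix},\\
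B=\begin{pmatrix}-u'&v'&0&0&0\\p'+vp_v'&u'&0&vp_S'&vp_\lambda'\\0&0&0&0&0\\
-\Phi_v&S'&0&-\Phi_S&-\Phi_\lambda\\-r_v&\lambda'&0&-r_S&-r_\lambda\end{pmatrix}.
\end{gathered}
\end{equation}

\subsection{The stability function}

Erpenbeck's definition, as recorded in the appendix of \cite{LWZ1}, is
\[
V=\int_0^\infty\theta\cdot A_x^{-1}(\tau+i\eps A_y)w'\,dx-\theta(0)\cdot(\tau h_t+i\eps h_y)
\]
for $\Re\tau>0$. With $\pm$ denoting values at $x=0\pm$ and
$\Gamma=(1-\eta_+)(2T_+-(v_--v_+)p_{S+})$,
\[
h_t=\frac{v_--v_+}{v_-T_+\eta_+}\Big(\frac\Gamma m,\ T_+\eta_++\Gamma,\ 0,\ -m(v_--v_+)\eta_+,\ 0\Big)^t,
\qquad h_y=m(v_--v_+)e_3 .
\]
Differentiating the steady equations gives $A_xw''+Bw'=0$. By \eqref{ode} the integrand is
therefore $(\theta\cdot w')'$, and we obtain \eqref{V} with $h_0=w'(0+)$. The value of $h_0$ plays
no role in the proofs.

\subsection{The coefficients $E_{11}$ and $E_{22}$}\label{transport}

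The $E_{jj}$ are unchanged by an $\eps$-independent change of unknowns, so we may use $p$ in place
of $v$. With $k=c^2/v=-vp_v$, the pressure satisfies $D_tp+k\nabla\cdot\mathbf u=k\sigma r$. In the
new unknowns $A_x$ and $A_y$ do not couple $(S,\lambda)$ to the first three components. Thus only
the upper $3\times3$ blocks matter, and these are
\[
A_x=\begin{pmatrix}u&k&0\\v&u&0\\0&0&u\end{pmatrix},\qquad
A_y=\begin{pmatrix}0&0&k\\0&0&0\\v&0&0\end{pmatrix},\qquad
B=\begin{pmatrix}b_0&p'&0\\-vp'/k&u'&0\\0&0&0\end{pmatrix},
\]
where $b_0=\frac vk\big((k\sigma r)_v-k_vu'\big)$. The eigenvector becomes
$t_1=(-s/(mc),\zeta/u,-i)^t$.

Let $\omega=\zeta-u\mu_1=(\zeta+\kappa s)/\eta$. Then $\omega^2=c^2(\mu_1^2-1)$ and
$c\mu_1+\kappa\omega=-s$. The matrix $\zeta+iA_y-\mu_1A_x$ has the right null vector
$\phi=(\omega/v,\mu_1,-i)^t$ and the left null vector $u\,t_1^tA_x^{-1}=(\omega/k,\mu_1,-i)$. In
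particular $\phi\cdot t_j=0$ for $j\ne1$, so $E_{11}=\phi\cdot(\Phi_1t_1-t_1')/(\phi\cdot t_1)$. We
compute
\begin{gather*}
u\,\phi\cdot t_1=-\frac{2\omega s}c,\qquad
u\,\phi\cdot\Phi_1t_1=(2\nu+b_0)\frac{\omega^2}{c^2}+u'\mu_1^2,\\
u\,\phi\cdot t_1'=-\omega\Big(\frac sc\Big)'-\frac{\mu_1\zeta u'}u .
\end{gather*}
Substituting $\mu_1=(\zeta-\omega)/u$, we find
\[
E_{11}=-\frac{(2\nu+b_0)\omega}{2cs}
-\frac{cu'}{2u^2s}\Big(\omega-3\zeta+\frac{2\zeta^2}\omega\Big)-\frac{(s/c)'}{2s/c}.
\]
Changing $s$ to $-s$ gives $E_{22}$. The parts of $\omega$ and $1/\omega$ that are even in $s$ are
$\zeta/\eta$ and $\zeta/(\zeta^2-u^2)$. Hence
\begin{equation}\label{Eraw}
E_{11}-E_{22}=\frac{\kappa\zeta}{\eta us}\Big(\frac{2c^2\eta u'}{u^2-\zeta^2}-2\nu-b_0-u'\Big).
\end{equation}

The steady equations give $\eta u'=\sigma r$ and $uk'=vk_vu'+r(k_\lambda-k_S\Delta F/T)$. The formula
for $de$ gives $(\Delta F/T)_v=-k\sigma/T$, so \eqref{sigma} yields
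$-v(k\sigma)_v=k_\lambda-k_S\Delta F/T-vp_Sk\sigma/T$. Therefore
\[
-b_0=\frac{uk'}k-\frac{vp_S\sigma r}T-v\sigma r_v .
\]
Finally, $1-\eta=mu/k$ gives $uk'/k-u'=u\eta'/(1-\eta)$. Inserting these relations in
\eqref{Eraw} gives \eqref{Ediff}.

\end{document}
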